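\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem*{claim}{Claim}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\a{\alpha}
\def\e{\epsilon}
\def\la{\lambda}
\def\M{{\bf M}}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\pa{\partial}
\def\d{\nabla}
\newcommand{\step}[1]{\medskip\noindent{\it #1}\smallskip}

\begin{document}

\title[The optimal Li-Yau bound under integral curvature]{The optimal Li-Yau gradient bound under an integral Ricci curvature condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\M^n,g)$ be a complete, possibly collapsed, Riemannian manifold on which the negative part of the Ricci curvature has $L^p$ average at most $\kappa$ on unit balls, where $p>\frac n2$ and $\kappa$ is small. We prove that positive solutions of the heat equation satisfy
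$\a|\d u|^2/u^2-\pa_tu/u\le \frac n{2\a t}+C\Phi(\kappa,1-\a)$
for all $t>0$ and $0<\a<1$, with an explicit function $\Phi$. Examples show that $\Phi$ is optimal, up to the constant $C=C(n,p)$, for every value of $n,p,\kappa$ and $\a$. As $\a\to1$ it grows like $(1-\a)^{-\max\{n,2p-1\}/(2p-n)}$, with an extra logarithmic factor at $p=\frac{n+1}2$. We also obtain a local version, and the optimal substitute for the bound with $\a=1$.
\end{abstract}
\maketitle

\section{Introduction}

Let $(\M^n,g)$ be a complete connected Riemannian manifold with $n\ge2$, and let $u$ be a positive solution of
\be\label{HE}
(\Delta-\pa_t)u=0 .
\ee
If $Ric\ge-K$ with $K\geq 0$, the gradient bound of Li and Yau \cite{LY} can be written as
\be\label{LY}
\a\frac{|\d u|^2}{u^2}-\frac{\pa_tu}{u}\le\frac n{2\a t}+\frac{nK}{2(1-\a)},\qquad 0<\a<1 .
\ee
Hyperbolic space shows that the last term, which we call the remainder, has the correct order in $K$ and in $1-\a$. Refinements of \eqref{LY} can be found in \cite{Dav,Ha,LX,BBG}. Yau \cite{Yau} and Bakry-Qian \cite{BQ} reached $\a=1$ at the price of an error linear in $|\d u|/u$. On closed manifolds, Q.~S.~Zhang \cite{Zh1} proved that $t(|\d u|^2/u^2-\pa_tu/u)$ is bounded for $t\le1$ in terms of $n$, $K$ and the diameter; see also \cite{SWZ}.

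We study what becomes of these estimates when only an integral of the curvature is controlled. Let $|Ric^-|$ be the negative part of the lowest eigenvalue of $Ric$, let $\oint$ denote an average, and put
\[
k(p,r)=\sup_{x\in\M}\ r^2\Big(\oint_{B(x,r)}|Ric^-|^p\Big)^{1/p},\qquad p>\frac n2 .
\]
The first Li-Yau bounds in this setting are due to Zhang and Zhu. They treated compact noncollapsed manifolds in \cite{ZZ1}, and complete manifolds with $k(p,1)$ small in \cite{ZZ2}. Smallness cannot be dispensed with in the collapsed case; see \cite{DWZ,Zh2}. In both papers the coefficient of $|\d u|^2/u^2$ tends to zero as $t\to\infty$, and the sharpness of the constants is left open. It is also shown in \cite{ZZ1} that \eqref{LY} holds without remainder up to the time $c(1-\a)^{4p/(2p-n)}$. By restarting the solution, one gets from this a remainder of order $(1-\a)^{-4p/(2p-n)}$ for all times.

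Later work has mainly widened the class of spaces. Rose \cite{Ro} and Carron \cite{Car} treated Kato conditions, which Carron-Mondello-Tewodrose \cite{CMT} related to Bakry-\'Emery bounds on complete manifolds. Ramos Oliv\'e \cite{RO} allowed a boundary. Recently Baudoin and Yang \cite{BY} characterized the Dirichlet spaces on which a Li-Yau bound holds for some $\a>0$. To our knowledge, the correct form of the remainder under an $L^p$ condition has not been known for any finite $p$.

In this paper we determine it. For $\kappa>0$ and $0<\e<1$, define
\be\label{Phi}
\Phi(\kappa,\e)=\frac\kappa\e+\Big(\frac\kappa\e\Big)^{\frac{2p}{2p-n+1}}+\omega(\e)\Big(\frac\kappa\e\Big)^{\frac{2p}{2p-n}},
\ee
where
\[
\omega(\e)=\begin{cases}
\e,& \frac n2<p<\frac{n+1}2,\\
\e\,[\ln(2/\e)]^{n-1},& p=\frac{n+1}2,\\
\e^{\frac1{2p-n}},& p>\frac{n+1}2 .
\end{cases}
\]

\begin{theorem}\label{main}
For $p>\frac n2$ there are positive constants $\kappa_0,c,C$, depending only on $n$ and $p$, with the following property. Let $(\M^n,g)$ be complete with $k(p,1)\le\kappa$, where $0<\kappa\le\kappa_0$, and let $0<\a<1$.

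{\rm(a)} Every positive solution of \eqref{HE} on $\M\times(0,\infty)$ satisfies
\be\label{mainineq}
\a\frac{|\d u|^2}{u^2}-\frac{\pa_tu}{u}\le\frac n{2\a t}+C\,\Phi(\kappa,1-\a).
\ee

{\rm(b)} The remainder in \eqref{mainineq} may be omitted when
\[
t\le c\min\Big\{\frac{1-\a}\kappa,\ \Big(\frac{1-\a}\kappa\Big)^{\frac{2p}{2p-n}}\Big\}.
\]

{\rm(c)} If $u$ is a positive solution only on $B(O,1)\times(0,\infty)$, then \eqref{mainineq} holds on $B(O,\frac12)\times(0,\infty)$ after adding $C/(1-\a)$ to the right side.
\end{theorem}

Each of the three terms in \eqref{Phi} is needed, and so is the logarithm.

\begin{theorem}\label{sharp}
Let $n\ge2$, $p>\frac n2$, $0<\kappa\le\kappa_0$ and $0<\a<1$. There are a complete manifold $(\M^n,g)$ with $k(p,1)\le\kappa$, a positive solution $u$ of \eqref{HE} on $\M\times\R$, and a point $O\in\M$ such that, for all $t$,
\[
\Big(\a\frac{|\d u|^2}{u^2}-\frac{\pa_tu}{u}\Big)(O,t)\ge c(n,p)\,\Phi(\kappa,1-\a).
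\]
\end{theorem}

Thus \eqref{mainineq} has the same coefficient and the same leading term as \eqref{LY}, and its remainder is optimal. For $1-\a\ge\kappa$ the remainder is comparable to $\kappa/(1-\a)$, as if $Ric\ge-\kappa$. For fixed $\kappa$ and $\a\to1$ it has order $(1-\a)^{-\beta}$, where
\[
\beta=\frac{\max\{n,\,2p-1\}}{2p-n}>1,
\]
with the extra logarithmic factor when $p=\frac{n+1}2$. This exponent is less than half of $4p/(2p-n)$, and it tends to the classical value $1$ as $p\to\infty$.

We can also settle the case $\a=1$. Put
\[
\gamma=\frac{2\beta}{1+\beta}=\max\Big\{\frac np,\ \frac{4p-2}{4p-n-1}\Big\}\in(1,2).
\]
For $X\ge1$, let $\Lambda(X)=X^{\gamma/2}$ if $p\neq\frac{n+1}2$, and $\Lambda(X)=X^{\gamma/2}[\ln (2X)]^{\frac{n-1}{n+1}}$ if $p=\frac{n+1}2$.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{main}{\rm(a)},
\[
\frac{|\d u|^2}{u^2}-\frac{\pa_tu}{u}\le\frac n{2t}+C\Lambda\Big(1+\frac1t+\frac{|\d u|^2}{u^2}\Big).
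\]
If $\M$ is closed and $t\le1$, the last term may be replaced by $C\Lambda\big((1+\operatorname{diam}\M)^2/t^2\big)$. For each $\kappa\in(0,\kappa_0]$, both bounds fail if $\Lambda$ is replaced by a function which is $o(\Lambda)$ at infinity, even on tori of bounded diameter.
\end{corollary}

Since $\gamma>1$, the estimates of \cite{Yau,BQ} and of \cite{Zh1} do not extend to integral curvature bounds in their original form.

We now describe the proof. As in Yu-Zhao \cite{YZ}, it is enough to treat the heat kernel. In place of the maximum principle, we integrate the Bochner formula along the Brownian bridge, in the manner of Bakry-Ledoux \cite{BL} and Cheng-Wang \cite{CW}. The curvature then enters through the integral of $|Ric^-|$ along the bridge. In $\R^n$, such integrals of potentials were studied by Bogdan-Dziuba\'nski-Szczypkowski \cite{BDS}, using the explicit kernel. A bridge of speed $\la$ fills, by time $s$, a tube of width $\sqrt s$ and length $\la s$. This tube has volume $\la s^{(n+1)/2}$, which explains the exponent $\frac{n+1}2$.

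On a possibly collapsed manifold we recover this picture from two facts. First, a fast bridge rarely returns to a ball that it has left. Second, the Li-Yau bound we are proving, applied at both ends of the bridge, yields a mean value inequality for its density. The resulting estimate improves its own constant.

We make no attempt to find the best numerical value of $C(n,p)$, and we do not claim that the time interval in (b) is optimal.

\section{Proof of the main theorem}

Throughout, $V=|Ric^-|$, $p'=p/(p-1)$, and $|B|$ is the volume of $B$. The letters $c,C$ denote positive constants which depend only on $n,p$ and may change from line to line. We assume $k(p,1)\le\kappa\le\kappa_0$, with $\kappa_0(n,p)$ so small that the next two lemmas hold.

\begin{lemma}[Petersen-Wei \cite{PW}; Dai-Wei-Zhang \cite{DWZ}, Corollary 1.5 and Lemma 5.3]\label{basic}
Let $x\in\M$ and $0<r_1\le r\le1$. Then
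\be\label{VD}
|B(x,r)|\le2(r/r_1)^n|B(x,r_1)|,
\ee
and $\big(\oint_{B(x,r)}|h|^{\frac n{n-1}}\big)^{\frac{n-1}n}\le Cr\oint_{B(x,r)}|\d h|$ for $h\in C_0^\infty(B(x,r))$. Moreover, there is $\phi\in C_0^\infty(B(x,r))$ with $0\le\phi\le1$, $\phi=1$ on $B(x,r/2)$ and $|\d\phi|^2+|\Delta\phi|\le Cr^{-2}$.
\end{lemma}

\begin{lemma}[Zhang-Zhu \cite{ZZ2}]\label{rough}
A positive solution of \eqref{HE} on $B(x,r)\times(0,T]$, $r\le1$, satisfies
\[
c|\d\ln u|^2\le\pa_t\ln u+C(t^{-1}+r^{-2})\qquad\text{on }B(x,r/2)\times(0,T].
\]
\end{lemma}

This is Theorem 1.1 of \cite{ZZ2} with $\a=\frac12$, rescaled, and restarted so that the elapsed time is at most $r^2$. The proof given there uses $u$ only on the ball; see also \cite[Theorems C and D]{BY}.

We list some standard consequences (see \cite{LY} and \cite[Chapter 5]{Sa}). Positive solutions on $\M$ satisfy
\be\label{harnack}
u(z,t_1)\le u(x,t_2)\,(t_2/t_1)^Ce^{Cd(x,z)^2/(t_2-t_1)},\qquad0<t_1<t_2\le1 .
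\ee
The heat kernel $G_t(x,y)$ satisfies
\be\label{gauss}
\frac{c\,e^{-Cd(x,y)^2/t}}{|B(x,\sqrt t)|}\le G_t(x,y)\le\frac{C\,e^{-cd(x,y)^2/t}}{|B(x,\sqrt t)|},\qquad0<t\le1 .
\ee
If $\rho\ge0$ and $\Delta\rho\ge-Ar^{-2}\rho$ on $B(z,r)$, $r\le1$, then Moser iteration gives
\be\label{MV}
\rho(z)\le C(n,p,A)\oint_{B(z,r)}\rho .
\ee

By \eqref{VD} and chaining, a ball of radius $Lr$, with $L\ge1$ and $r\le1$, is covered by $e^{CL}$ balls of radius $r/2$. Hence the measure
\be\label{nu}
d\nu=\frac{V(z)^p}{|B(z,1)|}\,dz\qquad\text{satisfies}\qquad\nu(B(x,L))\le e^{CL}\kappa^p .
\ee
For $a>0$ and $s\le1$, the same covering and H\"older's inequality give
\be\label{kato}
\int_\M\frac{e^{-ad(x,z)^2/s}}{|B(z,\sqrt s)|}\,dz\le C_a,\qquad
\int_\M\frac{e^{-ad(x,z)^2/s}}{|B(z,\sqrt s)|}V(z)\,dz\le C_a\kappa s^{-\frac n{2p}} .
\ee

The \emph{bridge} from $x$ to $y$ of duration $t$ is the process with $X_0=x$ and $X_t=y$ for which $(X_{s_1},\dots,X_{s_m})$, $0<s_1<\dots<s_m<t$, has density
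\[
G_{s_1}(x,z_1)G_{s_2-s_1}(z_1,z_2)\cdots G_{t-s_m}(z_m,y)/G_t(x,y).
\]
Only these finite dimensional distributions will be used. Fix a large $b=b(n,p)\ge2$. By \eqref{gauss},
\[
G_\sigma(z,w)\le Ce^{Cd(z,w)^2/\sigma}G_{\sigma/2}(z,w),\qquad G_\sigma(z,w)\le Ce^{-cd(z,w)^2/\sigma}G_{b\sigma}(z,w).
\]
Insert these in the density and use the semigroup property. For $0\le s<s+\sigma\le t$ we get
\begin{align}
\P\big(d(X_s,X_{s+\sigma})\le R\big)&\le Ce^{CR^2/\sigma}\,G_{t-\sigma/2}(x,y)/G_t(x,y),\label{slow}\\
\P\big(d(X_s,X_{s+\sigma})\ge R\big)&\le Ce^{-cR^2/\sigma}\,G_{t+(b-1)\sigma}(x,y)/G_t(x,y),\label{fast}
\end{align}
provided all the times involved are at most $1$. We write
\[
\la=\la(x,y,t)=\Big(\frac{d(x,y)^2}{t^2}+\frac1t\Big)^{1/2}.
\]
Estimates of the following kind are due to Baudoin-Yang \cite[Lemma 4.5 and Corollary 4.6]{BY}, who also use bridges and the solution $\pa_tu+Au$. We include a proof of the form that we need.

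\begin{lemma}\label{logder}
For $x,y\in\M$ and $0<t\le\frac12$,
\[
c\la^2-\frac Ct\le\pa_t\ln G_t(x,y)\le C\la^2,\qquad|\d_x\ln G_t(x,y)|\le C\la .
\]
\end{lemma}

\begin{proof}
Write $d=d(x,y)$ and $G_s=G_s(x,y)$. Consider a bridge of duration $t'=m\tau\le1$, and put $\xi_i=d(X_{(i-1)\tau},X_{i\tau})/\sqrt\tau$ for $1\le i\le m$. Bound the last kernel in the density by \eqref{gauss}, and integrate the others using \eqref{kato}. For small $c$ this gives
\[
\E\,e^{c\sum\xi_i^2}\le\frac{C^m}{|B(y,\sqrt\tau)|\,G_{t'}}\le C^mm^{n/2}e^{Cd^2/t'} .
\]
By Jensen's inequality,
\be\label{action}
\sum_{i=1}^m\E\,\xi_i^2\le C(m+d^2/t').
\ee
By Lemma \ref{rough}, $v(\cdot,s)=(\pa_s+C/t)G_s(\cdot,y)$ is a positive solution for $t/2\le s\le2t$ if $C$ is large. Applying that lemma to $v$ and to $G$, we get
\be\label{mono}
v(x,s_1)\le Cv(x,s_2),\quad G_{s_1}\le CG_{s_2}\qquad\text{for }\ 3t/4\le s_1\le s_2\le2t .
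\ee

For the upper bound, take $m=\lceil\la^2t\rceil$ and $\tau=t/(m-\frac12)$, so that $t'=t+\tau/2\le2t$. By \eqref{action}, $\P(\xi_i\le C)\ge\frac12$ for some $i$. Then \eqref{slow} gives $G_{t'}\le CG_t$, and by \eqref{mono},
\[
\tau v(x,t)\le C\int_t^{t'}v(x,s)\,ds\le CG_{t'}\le CG_t .
\]
Hence $\pa_t\ln G_t\le C/\tau\le C\la^2$. The gradient bound now follows from Lemma \ref{rough}.

For the lower bound, let $K\ge1$ be a constant to be chosen, and put $m=\lfloor d^2/(Kt)\rfloor$. If $m<3b$, Lemma \ref{rough} suffices. Otherwise take $\tau=t/(m+b-1)$, so that $t'\ge3t/4$. The triangle inequality gives $\frac1m\sum\xi_i\ge\sqrt K$, while \eqref{action} gives $\frac1m\sum\E\xi_i^2\le CK$. By the Paley-Zygmund inequality, $\P(\xi_i\ge\sqrt K/2)\ge c$ for some $i$, with $c$ independent of $K$. Thus \eqref{fast} gives $G_{t'}\le Ce^{-cK}G_t$. Fix $K$ so that $G_{t'}\le G_t/2$. Then
\[
G_t/2\le\int_{t'}^tv(x,s)\,ds\le C\tau v(x,t),
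\]
and $1/\tau\ge cd^2/t^2$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts {\rm(a)} and {\rm(b)}]
Put $t_0=1/(2b)$ and
\[
H(x,y,t)=-\Delta_x\ln G_t(x,y)=|\d_x\ln G_t|^2-\pa_t\ln G_t .
\]
Fix $0<\e<1$. Let $D\in[1,\infty]$ be the least number, not less than $1$, for which
\be\label{defD}
H(x,y,t)\le\frac n{2t}+\e\la^2+D\qquad\text{for all }x,y\in\M,\ 0<t\le t_0 .
\ee
The theorem rests on the following statement.

\begin{claim}
We have $D\le\max\{1,C\Phi(\kappa,\e)\}$. Moreover, if $t\le t_0$ and $t(\e\la^2+D)\le n$, then
\be\label{short}
H(x,y,t)\le\frac n{2t}+C\kappa\la^2t^{1-\frac n{2p}} .
\ee
\end{claim}

In proving the claim we fix $x,y$ and $t\le t_0$. We denote by $X$ the bridge from $x$ to $y$ of duration $t$, and by $\rho_s(z)=G_s(x,z)G_{t-s}(z,y)/G_t(x,y)$ the density of $X_s$. No constant will depend on $\e$ or $D$ unless this is indicated. Lemma \ref{logder} gives
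\be\label{ratio}
\frac{G_{t-\sigma/2}(x,y)}{G_t(x,y)}\le Ce^{-c\la^2\sigma},\qquad\frac{G_{t+(b-1)\sigma}(x,y)}{G_t(x,y)}\le e^{C\la^2\sigma},\qquad0<\sigma\le t .
\ee

\step{Step 1. The Bochner formula along the bridge.}

Let $F(z,s)=\ln G_{t-s}(z,y)$ and $\mathcal L=\pa_s+\Delta+2\d F\cdot\d$. Since $\pa_sF=-\Delta F-|\d F|^2$, we have
\[
\mathcal L(-\Delta F)=2|\d^2F|^2+2Ric(\d F,\d F)\ge\frac2n(\Delta F)^2-2V|\d F|^2 .
\]
For $0<T<t$, put $\theta=1-s/T$ and $\Psi=-\theta^2\Delta F$. Completing the square gives
\[
\mathcal L\Psi\ge-\frac n{2T^2}-2\theta^2V|\d F|^2\qquad\text{on }\M\times[0,T].
\]

Take cut-off functions $\phi_j$ for the unit balls centered at a maximal $\frac12$-separated subset of $B(x,R)$, and let $\chi=1-\prod(1-\phi_j)$. These balls have bounded overlap. So $\chi$ has compact support, equals $1$ on $B(x,R)$, and satisfies $|\d\chi|+|\Delta\chi|\le C$. Integration by parts gives
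\[
\frac d{ds}\int\chi\rho_s\Psi=\int\chi\rho_s\mathcal L\Psi-\int\rho_s\Psi\big(2\d\chi\cdot\d\ln G_s(x,\cdot)+\Delta\chi\big).
\]
By Lemma \ref{logder}, $\Psi$ grows at most quadratically. By the same lemma and \eqref{gauss}, the last integral tends to $0$ as $R\to\infty$, uniformly in $s\in(0,T]$. Also $\theta\le(t-s)/t$, so
\[
\theta^2|\d F|^2\le CW,\qquad W(z):=\la^2+\frac{d(x,z)^2+d(y,z)^2}{t^2}.
\]
Integrating over $0<s<T$, we obtain
\be\label{bochner}
H(x,y,t)\le\frac n{2T}+C\int_0^T\!\!\int_\M\rho_sVW\,dz\,ds .
\ee
This also holds for $T=t$, by passing to the limit.

Both $\la$ and $W$ are symmetric in $x$ and $y$, and the reversed process is the bridge from $y$ to $x$. So it is enough to estimate the integral in \eqref{bochner} over $0<s\le T':=\min\{T,t/2\}$, by a quantity that depends on $x,y$ only through $\la$.

\step{Step 2. A rough bound, and finiteness of $D$.}

For $s\le t/2$, \eqref{harnack} and \eqref{ratio} give
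\[
G_{t-s}(z,y)\le C_b\,e^{C_1d(x,z)^2/(bs)}\,G_{t+(b-1)s}(x,y)\le C_b\,e^{C_1d(x,z)^2/(bs)+C\la^2s}\,G_t(x,y).
\]
Here $C_1$ is the constant of \eqref{harnack}. We take $b$ so large that $C_1/b$ is at most half the constant in the exponent of the upper bound in \eqref{gauss}. Since $W\le C\la^2(1+d(x,z)^2/s)$, it follows that
\[
\rho_s(z)W(z)\le\frac{C\la^2}{|B(z,\sqrt s)|}\,e^{C\la^2s-cd(x,z)^2/s}.
\]
Let $\Omega_s=B(x,K\la s)$, where $K=K(n,p)$ is large. By \eqref{kato},
\be\label{crude}
\int_\M\rho_sVW\le C\kappa\la^2s^{-\frac n{2p}}e^{C\la^2s},\qquad
\int_{\M\setminus\Omega_s}\rho_sVW\le C\kappa\la^2s^{-\frac n{2p}}e^{-\la^2s}.
\ee
Use the first bound in \eqref{bochner}, with $T=\min\{t,n/(\e\la^2)\}$. It gives $H\le\frac n{2t}+\frac\e2\la^2+C_\e\la^{n/p}$. As $n/p<2$, we conclude that $D<\infty$.

\step{Step 3. The curvature met by the bridge.}

Put $\zeta(s)=\la s^{-1/2}\,\E\,\nu\big(B(X_s,\sqrt s)\big)$. We show that
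\be\label{occ}
\int_0^S\zeta(s)\,ds\le C\kappa^p(1+\la S),\qquad0<S\le t/2 .
\ee
Let $A\ge1$ be a large constant. For $0<\xi<1$, set
\[
r_i=(i+\xi)A/\la,\qquad s_i=r_i^2,\qquad B_i=B(X_{s_i},r_i),
\]
where $i\ge0$ runs over the integers with $s_i\le S$. After the substitution $s=r^2$, the left side of \eqref{occ} equals $2A\int_0^1\sum_i\E\,\nu(B_i)\,d\xi$. We bound the sum for each fixed $\xi$.

If $j<i$, then $\sigma=s_i-s_j\ge Ar_i/\la$. By \eqref{slow} and \eqref{ratio},
\[
\P\big(d(X_{s_j},X_{s_i})\le2r_i\big)\le Ce^{Cr_i^2/\sigma-c\la^2\sigma}\le Ce^{(C/A-cA)\la r_i}\le Ce^{-i},
\]
once $A=A(n,p)$ is large enough.

Next let $s_i^*=\lfloor\la s_i\rfloor/\la$, so that $0\le s_i-s_i^*<1/\la$. Note that $i\le\la$. By \eqref{fast} and \eqref{ratio}, for a large $L=L(n,p)$,
\[
\P\big(d(X_{s_i^*},X_{s_i})\ge L\big)\le Ce^{(C-cL^2)\la}\le Ce^{-i}.
\]

Call the index $i$ \emph{good} if none of these $i+1$ events occurs. The balls $B_i$ with $i$ good are pairwise disjoint. They lie in the union of the balls $B(X_{l/\la},L+1)$ over the integers $0\le l\le\la S$. By \eqref{nu}, their total $\nu$-measure is at most $C\kappa^p(1+\la S)$. The expected contribution of the other balls is at most $C\kappa^p\sum_i(i+1)e^{-i}$. This proves \eqref{occ}.

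\step{Step 4. Using \eqref{defD} at both ends of the bridge.}

Put $\mu=\e\la^2+D$, and suppose that $T\le\min\{t,n/\mu\}$. Let $\la^{-2}\le s\le T'$ and $z\in\Omega_s$. Then $\sqrt s\le\la s$. So at each $w\in B(z,\sqrt s)$, both $\la(w,x,s)$ and $\la(w,y,t-s)$ are at most $C\la$. By \eqref{defD},
\[
-\Delta\ln\rho_s(w)=H(w,x,s)+H(w,y,t-s)\le\frac ns+C\mu\le\frac Cs .
\]
Hence $\Delta\rho_s\ge-Cs^{-1}\rho_s$ on $B(z,\sqrt s)$. Now \eqref{MV} and \eqref{VD} give
\[
\rho_s(z)\le C\,\frac{\P\big(d(X_s,z)<\sqrt s\big)}{s^{n/2}\,|B(z,1)|}.
\]
Since $\rho_s$ is a probability density, H\"older's inequality and Fubini's theorem yield
\be\label{holder}
\int_{\Omega_s}\rho_sV\le\Big(\int_{\Omega_s}\rho_sV^p\Big)^{1/p}\le C\la^{-\frac1p}s^{-\frac{n-1}{2p}}\zeta(s)^{\frac1p}.
\ee

We integrate \eqref{holder} in $s$. For $X>0$ define
\[
\Theta(X)=1+\int_1^{\max\{X,1\}}\sigma^{-\frac{n-1}{2(p-1)}}\,d\sigma .
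\]
By H\"older's inequality and \eqref{occ}, the range $\la^{-2}\le s\le\min\{T',1/\la\}$ contributes at most
\[
C\kappa\la^{-\frac1p}\Big(\int_{\la^{-2}}^{\max\{T,\la^{-2}\}}s^{-\frac{n-1}{2(p-1)}}ds\Big)^{\frac1{p'}}\le C\kappa\la^{\frac np-2}\,\Theta(\la^2T)^{\frac1{p'}} .
\]
In the same way, if $1/\la\le S\le T'$, the range $\max\{S/2,1/\la\}\le s\le S$ contributes at most
\[
C\la^{-\frac1p}S^{-\frac{n-1}{2p}}\cdot\kappa(\la S)^{\frac1p}\cdot S^{\frac1{p'}}=C\kappa S^{1-\frac{n-1}{2p}} .
\]
For $S=2^{-j}T'$ these terms form a convergent geometric series.

On $\Omega_s$ we have $W\le C\la^2$. By \eqref{crude}, the times $s\le\la^{-2}$ and the sets $\M\setminus\Omega_s$ contribute at most $C\kappa\la^{n/p}$ to \eqref{bochner}. Altogether,
\be\label{key}
H(x,y,t)\le\frac n{2T}+C\kappa\Big[\la^{\frac np}\,\Theta(\la^2T)^{\frac1{p'}}+\la^2T^{1-\frac{n-1}{2p}}\Big].
\ee

\step{Step 5. Closing the estimate.}

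If $t\mu\le n$, we take $T=t$. Since $\la^2t\ge1$, and $\Theta(X)^{1/p'}\le CX^{1-\frac n{2p}}$ for $X\ge1$, this gives \eqref{short}.

In general we take $T=\min\{t,n/\mu\}$. Then $\frac n{2T}\le\frac n{2t}+\frac\mu2$, $\la^2\le\mu/\e$ and $\la^2T\le n/\e$. Evaluating $\Theta$ in the three cases $p<\frac{n+1}2$, $p=\frac{n+1}2$, $p>\frac{n+1}2$ shows that
\[
\e\,\Theta(n/\e)^{\frac{2(p-1)}{2p-n}}\le C\omega(\e).
\]
Writing $\Phi=\Phi(\kappa,\e)$, we therefore have
\begin{align*}
\kappa\la^{\frac np}\Theta(\la^2T)^{\frac1{p'}}&\le\kappa(\mu/\e)^{\frac n{2p}}\Theta(n/\e)^{\frac1{p'}}\le C\mu\,(\Phi/\mu)^{\frac{2p-n}{2p}},\\
\kappa\la^2T^{1-\frac{n-1}{2p}}&\le C\frac\kappa\e\,\mu^{\frac{n-1}{2p}}\le C\mu\,(\Phi/\mu)^{\frac{2p-n+1}{2p}} .
\end{align*}
Suppose that $D\ge C_2\Phi$, where $C_2=C_2(n,p)$ is large. Since $\mu\ge D$, \eqref{key} gives
\[
H\le\frac n{2t}+\frac34(\e\la^2+D)\qquad\text{for all }x,y\text{ and }t\le t_0.
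\]
As $D$ is finite and minimal, this forces $D=1$. The claim is proved.

\step{Step 6. Reduction to $\kappa\ge c(1-\a)$.}

For $R\ge1$, take a maximal $\frac12$-separated set $\{x_j\}$ in $B(x,R-\frac14)$. The balls $B(x_j,1)$ cover $B(x,R)$, and the balls $B(x_j,\frac14)$ are disjoint and contained in $B(x,R)$. By \eqref{VD}, $k(p,R)\le C_0R^2\kappa$.

Suppose that $R^2:=\kappa_0(1-\a)/(C_0\kappa)>1$. Then $R^{-2}g$ satisfies the hypothesis with $\kappa_0(1-\a)$ in place of $\kappa$. For this value the remainder in (a) is at most $C$, and the time in (b) is at least $c$. Scaling back gives the remainder $C\kappa/(1-\a)$ and the time $c(1-\a)/\kappa$, as required. So we may assume $\kappa\ge c(1-\a)$. In particular $\Phi(\kappa,1-\a)\ge c$.

\step{Step 7. From the heat kernel to all solutions.}

Let $f=\ln G_t(\cdot,y)$ with $t\le t_0$. At a point where $H>0$ we have $\pa_tf<|\d f|^2$, so Lemma \ref{logder} gives $\la^2\le C_3(|\d f|^2+1/t)$ with $C_3\geq1$. Choose $\e=(1-\a)/(2C_3)$. Then the claim gives
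\be\label{kernelLY}
\a|\d f|^2-\pa_tf\le\frac{n/2+1-\a}t+C\Phi(\kappa,1-\a).
\ee
This is trivially true where $H\le0$.

Now let $t$ be as in (b), with $c$ small. Since $\kappa\geq c\e$, we have $D\le C(\kappa/\e)^{2p/(2p-n)}$. Thus $t\le t_0$, $tD\le1$, and the last term of \eqref{short} is at most $\e\la^2$. If $t(\e\la^2+D)\le n$, we use \eqref{short}. Otherwise $\e\la^2\ge(n-1)/t\ge D$, and we use \eqref{defD}. In both cases $H\le\frac n{2t}+2\e\la^2$, so \eqref{kernelLY} holds without its last term.

Let $u$ be any positive solution on $\M\times(0,\infty)$, and let $0<s<t$. Then
\be\label{rep}
u(\cdot,t)=\int_\M G_{t-s}(\cdot,y)u(y,s)\,dy .
\ee
Indeed, the right side is the minimal nonnegative solution with these initial values. The difference of the two sides is bounded by $u$, which grows at most like $e^{a\,d(x,\cdot)^2}$ on $\M\times[s,t]$ for some $a$, by \eqref{harnack}. Volumes grow at most exponentially, so the difference vanishes by the uniqueness theorem \cite[Theorem 11.9]{Gr}.

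The expression $|\d u|^2/u$ is convex and homogeneous of degree one in $(u,\d u)$. Hence \eqref{kernelLY}, with or without its last term, passes to the integrals \eqref{rep}. Letting $s\to0$, we obtain it for $f=\ln u$ and $t\le t_0$. For $t>t_0$ we restart $u$ at time $t-t_0$, and absorb $C/t_0$ in $C\Phi$. Finally, $\frac n2+1-\a\le\frac n{2\a}$. This proves (a) and (b).
\end{proof}

\begin{remark}
By scaling, if $k(p,r)\le\kappa\le\kappa_0$ for some $r>0$, then \eqref{mainineq} holds with remainder $Cr^{-2}\Phi(\kappa,1-\a)$. This covers the noncollapsed manifolds with $|Ric^-|\in L^p$ considered in \cite{ZZ1}, since for them $k(p,r)\to0$ as $r\to0$.
\end{remark}

\section{Proof of the local estimate}

Near a given point, we write a local solution as a sum of global solutions of decreasing ages, up to a negligible error.

\begin{proof}[Proof of Theorem \ref{main}{\rm(c)}]
Fix $x\in B(O,\frac12)$ and $t>0$. Normalize $u(x,t)=1$ and put $f=\ln u$. We may assume that $\pa_tf\le|\d f|^2$ at $(x,t)$. For small $\e>0$ let
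\[
T_j=2^{-j}\min\{(1-\e)t,\e\},\qquad j\ge0 .
\]
Choose a smooth domain $\Omega$ with $B(x,\frac15)\subset\Omega\Subset B(x,\frac14)$. Let $B=B(x,\delta)$, where $\delta=\delta(n,p)\le\frac1{10}$ is fixed below.

Apply Lemma \ref{rough} on balls of radius $\frac14$. With $A=C(1+\frac1{\e t})$, it gives
\be\label{v}
v:=\pa_tu+Au\ge c\,u\,(1+|\d f|^2)\qquad\text{on }\overline\Omega\times[t-T_0,t].
\ee
Integrating the same lemma along geodesics from $x$ gives
\be\label{locH}
u(\cdot,t-T_j)\le C\e^{-C}e^{C\delta^2/T_j}\qquad\text{on }B .
\ee

Set $u_0=u$. Given $u_j$, start from the data ${\bf 1}_B\,u_j(\cdot,t-T_j)$ at time $t-T_j$. Let $U_j$ be the resulting heat flow on $\M$, and $U_j^\Omega$ the Dirichlet heat flow on $\Omega$. On $\Omega\times(t-T_j,t]$ define
\[
u_{j+1}=u_j-U_j^\Omega,\qquad w_j=U_j-U_j^\Omega .
\]
Then $0\le u_{j+1}\le u_j\le u$, and $u_{j+1}$ has zero initial values on $B$. Extended by zero to earlier times, the $u_j$ are uniformly bounded solutions on $B\times(t-T_0,t]$ which tend to $0$ almost everywhere. By interior regularity they tend to $0$ at $(x,t)$, together with their derivatives.

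\step{Step 1. The errors $w_j$.}

By the maximum principle, $w_j$ is nonnegative and bounded by the supremum of $U_j$ on $\pa\Omega\times(t-T_j,t]$. By \eqref{gauss}, \eqref{kato} and \eqref{locH}, we can fix $\delta$ so small that
\[
0\le w_j\le m_j:=C\e^{-C}e^{-c/T_j}.
\]
Lemma \ref{rough}, applied to $2m_j\pm w_j$, gives $|\pa_tw_j|+|\d w_j|\le Cm_j/T_j$ at $(x,t)$. Since $T_0\le\e$, we get
\be\label{err}
\sum_{j\ge0}\big(T_j^{-1}w_j+|\d w_j|+|\pa_tw_j|\big)(x,t)\le C\e .
\ee

\step{Step 2. The size of $u_{j+1}$.}

Let $\phi$ be the cut-off function of $B$, and put $\psi=(1-\phi)^2$. Then $|\d\psi^2|+|\Delta\psi^2|\le C\psi$. Let $\sigma\in[0,T_j]$ be the time elapsed since $t-T_j$, and consider
\[
Y=(1+\sigma/T_j)\,\psi^2u+C_4T_j\sigma v .
\]
The function $v$ solves \eqref{HE}. So by \eqref{v}, for large $C_4$,
\[
(\pa_\sigma-\Delta)Y\ge u\big[\psi^2/T_j-C\psi(1+|\d f|)\big]+C_4T_jv\ge0 .
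\]
Also $Y\ge0$, and $Y\ge u$ near $\pa B$. The maximum principle gives $u_{j+1}\le Y$ on $B$. In particular $u_{j+1}(x,t)\le C_4T_j^2v(x,t)$, and therefore
\be\label{young}
U_j\le u_j+w_j\le CT_j^2v+w_j\qquad\text{at }(x,t),\quad j\ge1 .
\ee

\step{Step 3. Summation.}

At $(x,t)$ we have $U:=\sum U_j=u+\sum w_j$, and the same identity holds for first derivatives. Apply part (a), with $\a=1-\e$, to each nonzero $U_j$, and add the results using convexity:
\[
(1-\e)\frac{|\d U|^2}U-\pa_tU\le\sum_{j\ge0}\Big(\frac n{2(1-\e)T_j}+C\Phi(\kappa,\e)\Big)U_j .
\]
By \eqref{err}, the left side is at least $(1-C\e)|\d f|^2-\pa_tf-C$. On the right side we use \eqref{err}, \eqref{young} and the bounds
\[
U_0\le1+w_0,\qquad \frac1{T_0}\le\frac1{(1-\e)t}+\frac1\e,\qquad T_0\,v(x,t)\le\e|\d f|^2+\frac C\e .
\]
We obtain
\[
(1-C_5\e)|\d f|^2-\pa_tf\le\frac{n(1+C_5\e)}{2t}+C\Phi(\kappa,\e)+\frac C\e ,
\]
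where $C_5=C_5(n,p)$ may be taken large. The choice $\e=(1-\a)/C_5$ proves (c), because $2-\a\le1/\a$.
\end{proof}

\section{Optimality of the bounds}

\begin{proof}[Proof of Theorem \ref{sharp}]
Put $\e=1-\a$. It suffices to give one example for each term of \eqref{Phi}. We use coordinates $(x_1,x')\in\R\times\R^{n-1}$.

For the first term, take the hyperbolic metric $dx_1^2+e^{-2ax_1}|dx'|^2$ with $(n-1)a^2=\kappa$. The function $u=\exp\{\la x_1+(\la^2-(n-1)a\la)t\}$ solves \eqref{HE}. For $\la=(n-1)a/(2\e)$,
\[
\a|\d\ln u|^2-\pa_t\ln u=(n-1)a\la-\e\la^2=\frac{(n-1)\kappa}{4\e}.
\]
If $\e$ is bounded below, then $\Phi\le C\kappa/\e$ and we are done. So from now on $\e\le\e_0(n,p)$ is small.

\step{Step 1. A metric with a prescribed solution.}

Let $g_0$ be the Euclidean metric. In Steps 1 and 2, derivatives of $\psi$ and $N$ are Euclidean. Let $\psi$ be a smooth function on $\R^n$ with $|\d\psi|+|\d^2\psi|$ uniformly small. Put
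\[
h=e^{x_1+\psi},\qquad N=\frac{\Delta_0h}h=1+2\pa_1\psi+|\d\psi|^2+\Delta_0\psi,\qquad\eta=\frac{dh}{|dh|_{g_0}},
\]
and define
\[
g=N\,\eta\otimes\eta+N^{\frac1{n-1}}(g_0-\eta\otimes\eta).
\]
Then $\frac12g_0\le g\le2g_0$, so $g$ is complete. Its volume element is $N\,dx$, and $\d^gh=N^{-1}\d^{g_0}h$. Hence $\Delta_gh=N^{-1}\Delta_0h=h$.

For $\la>0$, the function $u=e^{\la^2t}h$ therefore solves the heat equation of $g_\la=\la^{-2}g$. Suppose that $\d\psi(0)=0$ and $\Delta_0\psi(0)\le-2\e$. Then at the origin
\be\label{gain}
\a|\d\ln u|_{g_\la}^2-\pa_t\ln u=\la^2\Big(\frac{1-\e}{N(0)}-1\Big)\ge\e\la^2 .
\ee

We can write $g-g_0=(N-1)\,\Gamma(N,\d\psi)$, with $\Gamma$ smooth near $(1,0)$. Since $|Rm_g|\le C(|\pa^2g|+|\pa g|^2)$, differentiating twice gives
\be\label{Rm}
|Rm_g|\le C\big(|\d^4\psi|+|\d^2\pa_1\psi|+|\d^2\psi|^2+|\d^3\psi|^2+|\d\psi||\d^3\psi|\big).
\ee
In the coordinates $z=x/\la$, the metric $g_\la$ is within a factor $2$ of the Euclidean one. So its unit balls have volume at least $c$.

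\step{Step 2. Choice of $\psi$.}

Fix $\chi\in C_0^\infty(\{|x|<1\})$ with $\chi=-|x|^2/2$ near $0$. For $r\ge1$ put
\[
\psi_r(x)=r^2\chi(x_1/r^2,\,x'/r).
\]
Then $\d\psi_r(0)=0$, $\Delta_0\psi_r(0)\le-1$, and
\[
|\d^j\psi_r|\le C_jr^{2-j},\qquad|\d^j\pa_1\psi_r|\le C_jr^{-j}.
\]
The function $x\mapsto\psi_r(0,x')$ has the same properties. Each $\psi$ below satisfies $|\psi|\le C$, $|\d\psi|\le C\sqrt\e$, $|\d^2\psi|\le C\e$ and the conditions for \eqref{gain}.

{\it The second term.} Let $\psi=2\e\,\psi_r(0,x')$ with $r=\e^{-1/2}$. By \eqref{Rm}, $|Rm_g|\le C\e^2$, and the curvature is supported in $\{|x'|\le r\}$. Thus $g_\la$ satisfies
\[
k(p,1)\le C\e^2\la^2(r/\la)^{\frac{n-1}p}=C\e\,(\e\la^2)^{\frac{2p-n+1}{2p}} .
\]
Choose $\la$ so that the right side equals $\kappa$. Then $\e\la^2=c(\kappa/\e)^{2p/(2p-n+1)}$, as required.

{\it The third term.} If $\|Rm_g\|_{L^p(\R^n)}\le\mathcal N$, then $g_\la$ satisfies $k(p,1)\le C\la^{2-n/p}\mathcal N$. Choosing $\la$ so that this equals $\kappa$, we get
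\be\label{third}
\e\la^2=c\,\e\,(\kappa/\mathcal N)^{\frac{2p}{2p-n}} .
\ee

First take $\psi=2\e\psi_r$ with $1\le r\le\e^{-1/2}$. By \eqref{Rm}, $|Rm_g|\le C\e r^{-2}$, and the curvature is supported in a set of volume $Cr^{n+1}$. So we may take $\mathcal N=C\e r^{\frac{n+1}p-2}$. Choose $r=1$ if $p<\frac{n+1}2$, and $r=\e^{-1/2}$ if $p>\frac{n+1}2$. In both cases \eqref{third} equals $c\,\omega(\e)(\kappa/\e)^{2p/(2p-n)}$.

If $p=\frac{n+1}2$, take instead
\[
\psi=\frac{2\e}J\sum_{j=1}^J\psi_{2^j},\qquad J=\lfloor\log_8(1/\e)\rfloor .
\]
Let $R=1+|x_1|^{1/2}+|x'|$. At a given point, only the terms with $3\cdot2^j\ge R$ contribute. We have $\e\le8^{-J}$, and $R\le3\cdot2^J$ on the support of $\psi$. Therefore, on that support,
\[
|\d^4\psi|+|\d^2\pa_1\psi|+|\d^2\psi|^2\le\frac{C\e}{JR^2},\qquad|\d^3\psi|\le\frac{C\e}{JR},\qquad|\d\psi|\le\frac CR .
\]
By \eqref{Rm}, $|Rm_g|\le C\e J^{-1}R^{-2}$. The set $\{R\le\varrho\}$ has volume at most $C\varrho^{n+1}$, and $2p=n+1$. So the integral of $R^{-2p}$ over the support is at most $CJ$, and we may take $\mathcal N=C\e J^{\frac1p-1}$. Now \eqref{third} equals $c\,\e J^{n-1}(\kappa/\e)^{n+1}$, which is comparable to the third term of \eqref{Phi}.
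\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We have $\Phi(\kappa,\e)\le C\e^{-\beta}$, with the extra factor $[\ln(2/\e)]^{n-1}$ when $p=\frac{n+1}2$. Let $X=1+1/t+|\d\ln u|^2$. For $\e=1-\a\le\frac12$, \eqref{mainineq} gives
\[
-\Delta\ln u\le\frac n{2t}+n\e X+C\Phi(\kappa,\e).
\]
The choice $\e=c\Lambda(X)/X$ proves the first bound. If $\M$ is closed and $t\le1$, then Lemma \ref{logder} and \eqref{rep} give $|\d\ln u|\le C(1+\operatorname{diam}\M)/t$. This proves the second bound.

For optimality, fix $\kappa$ and let $\e\to0$ in the examples for the third term. Constants may now depend on $\kappa$. By \eqref{third}, $\la\to\infty$ and $\e\la^2$ is comparable to $\Lambda(\la^2)$. In the coordinates $z=x/\la$, the metric $g_\la$ is Euclidean outside a ball of radius $C/(\e\la)$. This radius tends to $0$ because $\beta>1$. So $g_\la$ defines a metric on the torus $\R^n/(10\mathbb Z)^n$, with $k(p,1)\le\kappa$ and bounded diameter.

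Let $\tilde u$ be the heat flow on the torus whose initial value is $u(\cdot,0)$ times a cut-off function, equal to $1$ for $|z|\le1$ and to $0$ for $|z|\ge2$. On $\{|z|\le1\}$, the solution $w=u-\tilde u$ vanishes initially, and $|w|\le Ce^{2\la}$ for $t\le1/\la$. The Christoffel symbols of $g_\la$ are $O(\la)$. Hence, for large $C_6$, the function
\[
C\exp\{2\la+8\la(|z|^2-1)+C_6\la^2t\}
\]
is a supersolution, and it dominates $|w|$ for $t\le1/\la$. With $t_*=1/(C_6\la)$, it follows that $|w|\le Ce^{-3\la}$ for $|z|\le\frac12$ and $t\le t_*$.

The derivatives of $g$ are bounded uniformly in $\e$. So interior estimates at scale $1/\la$ give $|\d w|+|\pa_tw|\le C\la^2e^{-3\la}$ at $(0,t_*)$, while $u(0,t_*)\ge1$. By \eqref{gain}, for small $\e$,
\[
-\Delta\ln\tilde u(0,t_*)\ge\e\la^2-1\ge c\Lambda(\la^2).
\]
At this point $|\d\ln\tilde u|^2$ and $t_*^{-2}$ are both comparable to $\la^2$, and $n/(2t_*)=o(\Lambda(\la^2))$ because $\gamma>1$. So neither bound holds with a function of smaller order than $\Lambda$.
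\end{proof}

\end{document}
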